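\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\resf}{\mathbb F}
\newcommand{\tens}{\mathsf T}
\newcommand{\jens}{\mathsf J}
\newcommand{\qc}{\mathsf Q}
\newcommand{\tub}[2]{\mathcal U(#1,#2)}
\newcommand{\coma}{\widehat}
\newcommand{\comb}[1]{\overbracket[.7pt][1.4pt]{#1}{}}
\newcommand{\diff}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cont}{\mathrm C}
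\newcommand{\IndBan}{\mathsf{Ind}(\mathsf{Ban}_F)}
\newcommand{\defeq}{\mathrel{:=}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\HA}{HA}
\DeclareMathOperator{\HAC}{\mathbb{HA}}
\DeclareMathOperator{\diss}{diss}

\begin{document}

\title[Analytic cyclic homology and the choice of lifting]
{A short proof that analytic cyclic homology\\ is independent of the lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a complete discrete valuation ring of characteristic zero with residue field~$\resf$. Meyer and Mukherjee proved that the analytic cyclic homology of an $\resf$-algebra is computed by each pro-dagger algebra lifting that is fine modulo the uniformiser. We give a short, direct proof. It exhibits the comparison map between two linear liftings as a directed union of chain homotopy equivalences, which come from a telescoping sum over the rotations of a word. This comparison map turns out to be a quasi-isomorphism already for each fixed tube algebra.
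\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $V$ is a complete discrete valuation ring with uniformiser~$\pi$, residue field~$\resf$ and fraction field~$F$. \emph{The characteristic of $F$ is zero}; that of~$\resf$ is arbitrary.

Invariants of de Rham type for $\resf$-algebras are usually computed on a lifting to~$V$, and one then has to show that the choice of lifting does not matter. Corti\~nas, Cuntz, Meyer and Tamme~\cite{CCMT} expressed rigid cohomology through the periodic cyclic homology of dagger completed tube algebras. Building on this and on~\cite{MMtf}, Corti\~nas, Meyer and Mukherjee~\cite{CMM} attached an analytic cyclic complex $\HAC(D)$ to a projective system~$D$ of dagger algebras. Meyer and Mukherjee~\cite{MM} then defined a complex $\HAC(A)$ for any $\resf$-algebra~$A$, using a free lifting.

The main theorem of~\cite{MM} connects the two constructions. Suppose that $D$ is fine mod~$\pi$ and maps onto~$A$ with analytically nilpotent kernel. Then there is a canonical quasi-isomorphism
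\[
  \HAC(A)\simeq \diss\HAC(D),
\]
where $\diss$ regards a complete bornological vector space as an inductive system of Banach spaces. In particular, the analytic cyclic homology of a dagger algebra~$D$ that is fine mod~$\pi$ depends only on $D/\pi D$. Excision and matrix stability for $\resf$-algebras are deduced from this theorem in~\cite{MM}, and it underlies the local cyclic homology of Banach $V$-algebras in~\cite{MMloc}. We reprove it in full as Theorem~\ref{the:main}.

The only earlier proof we know is the one in~\cite{MM}. It builds locally defined inverses to a comparison map and connects the composites to the identity by polynomial homotopies. To turn these into chain homotopies, it uses the quasi-freeness of pro-algebras of tubes, a truncation of the cyclic bicomplex, and the proof of homotopy invariance in~\cite{CMM}. Those chain homotopies shift the tube parameter. A theory of local chain homotopy equivalences of pro-ind complexes is then developed to assemble them.

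The proof below needs none of these tools. It rests on two observations. First, each bounded submodule of a lifting splits as $L\oplus K$, where $L$ is free of finite rank and $K$ maps to zero in~$A$. Grade the tensor algebra by the number of letters from~$K$. On the $X$-complex, multiplication by this weight is null-homotopic by a telescoping sum, and division by a positive weight is bounded. So $K$ contributes nothing. Secondly, the bounded submodules of two liftings can be matched so that they share the summand~$L$. The mapping cone of the comparison map is therefore a directed union of contractible complexes. The tube parameter stays fixed throughout, and the liftings need not be complete. In both respects, Theorem~\ref{the:levelwise} is stronger than its counterpart \cite[Theorem~5.5]{MM}.

Several ideas are borrowed. From~\cite{MM} we keep the auxiliary complex attached to a linear lifting, the reduction to bounded submodules, and the two steps that identify the auxiliary complex with $\diss\HAC(D)$. The second of these steps uses a description of a bornology from~\cite{CMM}. We prove all these statements directly. Removing positive weights with an Euler derivation is Goodwillie's argument~\cite{Goodwillie}. Our telescoping sum is the Cartan homotopy formula of Cuntz and Quillen~\cite{CQ2}, written out for a tensor algebra. Testing exactness by local contractions goes back to local cyclic homology over the complex numbers~\cite{Puschnigg,Meyer}. The new point is that these ideas apply directly to a single tube algebra, once its bounded pieces are split as above.

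The article has the following structure. Section~\ref{sec:bornologies} fixes terminology and records two criteria for completions. Section~\ref{sec:definition} recalls the complexes to be compared and makes them explicit. Section~\ref{sec:comparison} states Theorem~\ref{the:levelwise} and deduces the main theorem from it. The key step, the proof of Theorem~\ref{the:levelwise}, follows in Section~\ref{sec:independence}.

\section{Bornologies and completions}
\label{sec:bornologies}

Tensor products are taken over~$V$, algebras need not be unital, and complexes are $\Z/2$-graded. We write $v$ for the valuation of~$F$ and $\coma P$ for the $\pi$-adic completion of a $V$-module~$P$. Suppose that $P$ has no torsion and that $B\subseteq P$ lifts a basis of $P/\pi P$. Then $B$ is a basis of $P/\pi^kP$ over $V/\pi^kV$ for every~$k$. Hence
\begin{equation}
  \label{eq:basis}
  \coma{P\otimes M}\cong \Cont_0(B,\coma M)
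\end{equation}
naturally in the $V$-module~$M$, where $\Cont_0$ denotes the families that tend to zero $\pi$-adically. Since $P$ is flat, tensor powers of submodules of~$P$ embed into tensor powers of~$P$.

Our bornological terminology is that of \cite{CCMT,CMM,MMtf}. In a bornological $V$-module~$W$, bounded sets generate bounded submodules. We call $W$ \emph{torsionfree} if multiplication by~$\pi$ is injective and has bounded preimages of bounded sets. It is \emph{complete} if the $\pi$-adically complete bounded submodules are cofinal among the bounded sets. The \emph{fine} bornology is generated by the finitely generated submodules; all $\resf$-algebras carry it. We call $W$ \emph{fine mod~$\pi$} if each bounded subset lies in $P+\pi W$ for a finitely generated submodule~$P$.

For a submodule~$N$ of an algebra, put $N^\diamond\defeq\sum_{i\ge1}\pi^{i-1}N^i$. Then $\pi N^\diamond$ is the subalgebra generated by~$\pi N$. Since $N^i\subseteq(N+\dots+N^q)^{\ceil{i/q}}$, we have
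\begin{equation}
  \label{eq:growth}
  \sum_{i\ge1}\pi^{\floor{i/q}}N^i\subseteq (N+\dots+N^q)^\diamond
  \qquad\text{for all }q\ge1.
\end{equation}
The sets $N^\diamond$ for bounded~$N$ generate the \emph{linear growth bornology} of a bornological algebra. A \emph{dagger algebra} is a complete, torsionfree bornological algebra in which these sets are already bounded.

Let $E$ be a bornological $F$-vector space. Its \emph{quasi-completion} is the inductive system of Banach spaces
\[
  \qc E\defeq(\coma S\otimes F)_S\in\IndBan,
\]
where $S$ runs through the bounded $V$-submodules of~$E$. For complete~$E$, this is the \emph{dissection} $\diss E$. The \emph{completion} $E\to\comb E$ is the universal bounded linear map to a complete bornological vector space.

\begin{lemma}
  \label{lem:completion}
  Let $(S_i)$ be an increasing, cofinal family of bounded submodules of~$E$, indexed by a directed set. If $\coma{S_i}\to\coma{S_j}$ is injective for $i\le j$, then the canonical map $\qc E\to\diss\comb E$ is an isomorphism.
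\end{lemma}

\begin{proof}
  Give the union of the spaces $\coma{S_i}\otimes F$ the bornology generated by the sets~$\coma{S_i}$ and their multiples. It is complete, and its dissection is~$\qc E$. Any bounded linear map from~$E$ to a complete space extends uniquely to each $\coma{S_i}$, and hence to the union. So the union is~$\comb E$.
\end{proof}

We work in $\IndBan$ and in the category of countable projective systems over it. As in~\cite{MM}, a complex $(Z,\partial)$ is \emph{exact} if $\partial\colon Z\to\ker\partial$ is a cokernel. Equivalently, $Z/\ker\partial\to\ker\partial$ is invertible. A \emph{quasi-isomorphism} is a chain map with exact mapping cone. In ind- and pro-categories, kernels and cokernels of levelwise maps are computed levelwise (see \cite[Appendix]{AM}). In particular, a levelwise quasi-isomorphism of projective systems is a quasi-isomorphism.

\begin{lemma}
  \label{lem:exact}
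  Let $Z$ be a complex of bornological $F$-vector spaces. Suppose that each bounded subset of~$Z$ is a bounded subset of some subcomplex~$Z'$, which may carry a finer bornology, and which has a bounded contracting homotopy. Then $\qc Z$ is exact.
\end{lemma}

\begin{proof}
  The graded bounded submodules~$S$ with $\partial S\subseteq S$ are cofinal. So $\qc Z$ is the inductive system of the Banach complexes $Z_S\defeq\coma S\otimes F$. Let $K_S\subseteq Z_S$ be the kernel of~$\partial$. Given~$S$, choose $Z'$ and its contraction~$h$. Then $S'\defeq S+hS$ is again graded, bounded and $\partial$-invariant, and $h$ extends to a bounded map $Z_S\to Z_{S'}$ for which $\partial h+h\partial$ is the structure map. Thus $h$ induces a map $K_S\to Z_{S'}/K_{S'}$ whose composites with~$\partial$ on either side are structure maps. This says that $\partial\colon(Z_S/K_S)_S\to(K_S)_S$ is an isomorphism of inductive systems.
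\end{proof}

\section{The analytic cyclic complexes}
\label{sec:definition}

All complexes to be compared come from one construction. Its input is a torsionfree bornological $V$-module~$W$, an ideal~$I$ in the tensor algebra $\tens W\defeq\bigoplus_{n\ge1}W^{\otimes n}$, and an integer $l\ge1$.

\begin{step}[Tensor algebra]
  Put $\tens^{\le a}M\defeq\bigoplus_{n=1}^aM^{\otimes n}$. A subset of $\tens W\otimes F$ is bounded if it lies in $\pi^{-c}\tens^{\le a}M$ for some $a,c\in\N$ and some bounded submodule $M\subseteq W$.
\end{step}

\begin{step}[Tube algebra]
  The algebra
  \[
    U=\tub{\tens W}{I^l}\defeq\tens W+\sum_{j\ge1}\pi^{-j}I^{lj}\subseteq\tens W\otimes F
  \]
  carries the subspace bornology.
\end{step}

\begin{step}[Linear growth]
  Give $U$ the linear growth bornology and tensor with~$F$. The result is a bornological $F$-algebra~$R$. As an algebra, it is $\tens W\otimes F$. Its bounded sets are the subsets of $\pi^{-c}N^\diamond$ for $c\in\N$ and bounded submodules $N\subseteq U$.
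\end{step}

\begin{step}[$X$-complex]
  Put $R^+\defeq F\oplus R$ and let $\Omega^1R=R^+\otimes R$ be the bimodule of $1$-forms $x\,\diff y$. The complex
  \[
    C_l(W,I)\defeq X(R)=\bigl(R\rightleftarrows\Omega^1R/[R,\Omega^1R]\bigr)
  \]
  has the boundary maps $\partial_0(x)=\diff x$ and $\partial_1(x\,\diff y)=xy-yx$. Its odd part carries the quotient bornology.
\end{step}

Now let $A$ be an $\resf$-algebra.

\begin{definition}
  A \emph{partial lifting} of~$A$ is a torsionfree bornological $V$-module~$W$ with a bounded linear map $\varrho\colon W\to A$. It is a \emph{lifting} if $\varrho$ is surjective. Morphisms are bounded linear maps that commute with the maps to~$A$. We let $I_W$ be the kernel of the homomorphism $\tens W\to A$ induced by~$\varrho$, and put $C_l(W)\defeq C_l(W,I_W)$.
\end{definition}

Clearly, $C_l$ is a functor on partial liftings. The free $V$-module $V[A]$ on the set~$A$, with the fine bornology, is a lifting.

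\begin{definition}[\cite{CMM,MM}]
  \label{def:HA}
  Let $W=(W_n)_{n\in\N}$ be a projective system of liftings of~$A$, and let $D=(D_n)_{n\in\N}$ be a projective system of dagger algebras. Put $\jens D_n\defeq\ker(\tens D_n\to D_n)$ and define the projective systems
  \begin{align*}
    \HAC(A,W)&\defeq\bigl(\qc C_l(W_n)\bigr)_{n,l},\\
    \HAC(A)&\defeq\bigl(\qc C_l(V[A])\bigr)_l,\\
    \HAC(D)&\defeq\Bigl(\comb{C_l(D_n,\jens D_n)}\Bigr)_{n,l}.
  \end{align*}
  The groups $\HA_*(A,W)$, $\HA_*(A)$ and $\HA_*(D)$ are obtained by passing levelwise to the underlying complexes of vector spaces (that is, to inductive limits in the first two cases), then to the homotopy projective limit, and then to homology.
\end{definition}

\begin{remark}
  In \cite[Section~5]{MM}, $\HAC(D)$ is written as the completed $X$-complex of the dagger completed tube algebra tensored with~$F$. This is the same complex: by its universal property, completion commutes with cokernels and with inverting~$\pi$, and turns tensor products into completed tensor products. Nor does it matter whether the tensor powers in $\tens D_n$ are completed from the outset. By~\eqref{eq:tube_forms} below, that only replaces the tube algebra by its completion, which has the same dagger completion.
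\end{remark}

The $X$-complex of a tensor algebra has a well-known small model~\cite{CQ2}. It remains valid for the bornology of~$R$. Define a derivation $\nabla\colon R\to R^+\otimes W\otimes R^+$ and a map $\natural\colon R^+\otimes W\otimes R^+\to R^+\otimes W$ by
\[
  \nabla(w_1\dotsm w_n)\defeq\sum_{j=1}^n w_1\dotsm w_{j-1}\otimes w_j\otimes w_{j+1}\dotsm w_n,
  \qquad
  \natural(x\otimes w\otimes y)\defeq yx\otimes w.
\]

\begin{lemma}
  \label{lem:X}
  The derivation $\nabla$ is bounded. The odd part of $C_l(W,I)$ is $R^+\otimes W$ with the tensor product bornology, and the boundary maps are $\partial_0=\natural\nabla$ and $\partial_1(x\otimes w)=xw-wx$.
\end{lemma}

\begin{proof}
  Let $N\subseteq U$ be a bounded submodule. It lies in some $\pi^{-c}\tens^{\le a}M$, so $\nabla(N)$ is bounded. Let $B\defeq\pi N^\diamond$ be the subalgebra generated by~$\pi N$. The Leibniz rule gives
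  \[
    \nabla(B)\subseteq(V\oplus B)\cdot\nabla(\pi N)\cdot(V\oplus B).
  \]
  Hence $\nabla$ is bounded. So $x\,\diff y\mapsto x\nabla(y)$ and $x\otimes w\otimes y\mapsto x\,(\diff w)\,y$ are mutually inverse bounded bimodule maps between $\Omega^1R$ and $R^+\otimes W\otimes R^+$. The kernel of~$\natural$ is spanned by the commutators, and $\natural$ has the bounded section $x\otimes w\mapsto x\otimes w\otimes1$.
\end{proof}

\begin{remark}
  Thus $\Omega^1R$ is a free bimodule for each fixed~$l$. The proof of \cite[Lemma~6.11]{MM} lets $l$ vary on the grounds that these algebras are not quasi-free for fixed~$l$. Lemma~\ref{lem:X} shows that this obstacle is absent once $\pi$ is inverted.
\end{remark}

Fineness mod~$\pi$ is used only through the next lemma (compare \cite[Lemmas 6.4--6.6]{MM}).

\begin{lemma}
  \label{lem:finite}
  Let $W$ be torsionfree and fine mod~$\pi$, and let $N\subseteq\tens W\otimes F$ be a bounded submodule. Then
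  \(
    N\subseteq\tens^{\le a}M+Vy_1+\dots+Vy_r
  \)
  for some $a\in\N$, some bounded submodule $M\subseteq W$, and finitely many $y_1,\dots,y_r\in N$.
\end{lemma}

\begin{proof}
  Write $N\subseteq\pi^{-c}\tens^{\le a}M_0$ with bounded~$M_0$. There is a finitely generated~$P_0$ with $M_0\subseteq P_0+\pi W$. Then $M_0\subseteq P_0+\pi M_1$ with the bounded submodule $M_1\defeq\{x\in W:\pi x\in M_0+P_0\}$. Iterating gives $M_0\subseteq P+\pi^cM$, with $P$ finitely generated and $M\supseteq P$ bounded. Hence $N\subseteq\pi^{-c}\tens^{\le a}P+\tens^{\le a}M$. Since $V$ is Noetherian, the image of~$N$ modulo $\tens^{\le a}M$ is finitely generated.
\end{proof}

\section{Comparison with pro-dagger algebras}
\label{sec:comparison}

We begin with the key result. Its proof is given in Section~\ref{sec:independence} and uses nothing from the present section.

\begin{theorem}
  \label{the:levelwise}
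  Let $g\colon W'\to W$ be a morphism between two liftings of~$A$ that are fine mod~$\pi$. For every $l\ge1$, the induced map $\qc C_l(W')\to\qc C_l(W)$ is a quasi-isomorphism in $\IndBan$.
\end{theorem}

A set-theoretic section of $\varrho\colon W\to A$ induces a morphism $V[A]\to W$. Applied to this morphism, the theorem gives \cite[Theorem~5.5]{MM}. The choice of section can be avoided as follows.

\begin{corollary}
  \label{cor:pro}
  Let $W=(W_n)$ be a projective system of liftings of~$A$ that are fine mod~$\pi$. The inclusions of the two summands induce levelwise quasi-isomorphisms
  \[
    \HAC(A)\longrightarrow\HAC(A,V[A]\oplus W)\longleftarrow\HAC(A,W).
  \]
\end{corollary}

\begin{proof}
  Each $V[A]\oplus W_n$ is a lifting that is fine mod~$\pi$, so Theorem~\ref{the:levelwise} applies to both inclusions.
\end{proof}

This zigzag is natural in $(A,W)$. For constant~$W$, it represents the same arrow in the derived category as any morphism $s\colon V[A]\to W$, because $(s,\id)\colon V[A]\oplus W\to W$ restricts to $s$ and to~$\id$. The corollary contains \cite[Theorem~5.8]{MM}, where $\varrho\colon W\to A$ is an epimorphism of projective systems. Indeed, each representative $\varrho_n\colon W_n\to A$ is then surjective, since the quotient map $A\to A/\varrho_n(W_n)$ annihilates~$\varrho$.

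It remains to identify $\HAC(A,D)$ with $\diss\HAC(D)$. The two differ in the ideal and in the kind of completion. The next two propositions, which correspond to \cite[Propositions 5.2 and~5.1]{MM}, remove these differences in turn.

A projective system of algebras $(N_n)$ is \emph{nilpotent mod~$\pi$} if for each~$n$ there are $m\ge n$ and $a\ge1$ such that the structure map sends $N_m^a$ into~$\pi N_n$. It is \emph{analytically nilpotent} if it is, in addition, isomorphic to a projective system of dagger algebras.

\begin{proposition}
  \label{pro:ideals}
  Let $(D_n)$ be a projective system of dagger algebras with compatible bounded homomorphisms $\varrho_n\colon D_n\to A$. If $(\ker\varrho_n)$ is nilpotent mod~$\pi$, then the canonical maps $C_l(D_n,\jens D_n)\to C_l(D_n)$ form an isomorphism of projective systems in $(n,l)$.
\end{proposition}

\begin{proof}
  The canonical maps exist because $\jens D_n\subseteq I_{D_n}$. Given~$n$, choose $m$ and~$a$ as above. The ideal $I_{D_m}$ is the preimage of $\ker\varrho_m$ in $\tens D_m$. So the structure map sends $I_{D_m}^a$ into the preimage of~$\pi D_n$, which is $\pi\tens D_n+\jens D_n$. It therefore sends $I_{D_m}^{al}$ into
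  \[
    \pi\tens D_n+(\jens D_n)^l\subseteq\pi\cdot\tub{\tens D_n}{(\jens D_n)^l}.
  \]
  Hence it maps $\tub{\tens D_m}{I_{D_m}^{al}}$ to $\tub{\tens D_n}{(\jens D_n)^l}$. This map is bounded because both algebras carry subspace bornologies. The composites of the induced map $C_{al}(D_m)\to C_l(D_n,\jens D_n)$ with the canonical maps on either side are structure maps.
\end{proof}

Now fix a dagger algebra~$D$ that is fine mod~$\pi$, and $l\ge1$. Form $U$ and~$R$ for the ideal $\jens D\subseteq\tens D$. For a submodule $M\subseteq D$, put $\Omega^0M\defeq M$ and $\Omega^nM\defeq(V\oplus M)\otimes M^{\otimes n}$ for $n\ge1$. We use the classical identification of $\tens D$ with the even differential forms $\bigoplus_{n\ge0}\Omega^{2n}D$ under the Fedosov product $\xi\odot\eta=\xi\eta-\diff\xi\,\diff\eta$, which sends $x_1\otimes\dots\otimes x_n$ to $x_1\odot\dots\odot x_n$ (see \cite{CQ1}, and~\cite{CMM} for $V$-algebras). It identifies $(\jens D)^k$ with $\bigoplus_{n\ge k}\Omega^{2n}D$. Thus
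\begin{equation}
  \label{eq:tube_forms}
  U=\bigoplus_{n\ge0}\pi^{-\floor{n/l}}\Omega^{2n}D.
\end{equation}
If $M$ is bounded, then each $\Omega^{2n}M$ is bounded in $\tens D$, because $\diff x\,\diff y=xy-x\odot y$. In the other direction, the Leibniz rule shows that $\tens^{\le a}M$ lies in $\bigoplus_{n\le a}\Omega^{2n}(M+\dots+M^a)$. The following lemma is a variant of \cite[Proposition~4.4.12]{CMM}.

\begin{lemma}
  \label{lem:forms}
  A subset of~$R$ is bounded if and only if it lies in $\pi^{-c}S(M,\alpha)$, where
  \[
    S(M,\alpha)\defeq\bigoplus_{n\ge0}\pi^{-\floor{\alpha n}}\Omega^{2n}M,
  \]
  for some $c\in\N$, some bounded submodule $M\subseteq D$, and some $0\le\alpha<1/l$.
\end{lemma}

\begin{proof}
  We first show that $S(M,\alpha)$ is bounded. Choose $q\ge1$ with $\alpha\le(q-1)/ql$. The submodules $N\defeq\pi^{-q}(\diff M\,\diff M)^{ql}\subseteq U$ and $B\defeq V\oplus\bigoplus_{r<ql}\Omega^{2r}M\subseteq R^+$ are bounded. Write $n=qlj+r$ with $0\le r<ql$. Then $\alpha n\le(q-1)(j+1)$ and $\Omega^{2n}M\subseteq B\odot\pi^{qj}N^j$, where $N^0\defeq V$. Hence $\pi^{-\floor{\alpha n}}\Omega^{2n}M\subseteq\pi^{-q}B\odot\pi^jN^j$. So $S(M,\alpha)$ lies in the bounded set $\pi^{-q}B\odot(V\oplus N^\diamond)$.

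  Conversely, let $N\subseteq U$ be a bounded submodule. By Lemma~\ref{lem:finite} and~\eqref{eq:tube_forms}, there are $a\ge l$ and a bounded $M\subseteq D$ with $N\subseteq\bigoplus_{n\le a}\pi^{-\floor{n/l}}\Omega^{2n}M$. Put
  \[
    q\defeq2(2a+1),\qquad
    M'\defeq\sum_{k\ge1}\pi^{\floor{k/q}}M^k,\qquad
    \alpha\defeq\frac1l-\frac1{2a}.
  \]
  Since $D$ is a dagger algebra, $M'$ is bounded by~\eqref{eq:growth}. Consider a Fedosov product of $i$ elementary forms with entries in~$M$, of degrees $2n_1,\dots,2n_i\le2a$. Let $m\defeq\sum n_s\le ai$. The Leibniz rule expands the product into a signed sum of elementary forms of degrees $2n\ge2m$. In each of them, the entries are products of elements of~$M$, with at most $(2a+1)i=qi/2$ factors altogether. Such a form lies in $\pi^{-\floor{i/2}}\Omega^{2n}M'$. So $\pi^iN^i$ is contained in a sum of modules $\pi^e\Omega^{2n}M'$ with integers
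  \[
    e\ge i-\frac i2-\frac ml\ge\frac m{2a}-\frac ml=-\alpha m\ge-\alpha n.
  \]
  Therefore, $\pi N^\diamond\subseteq S(M',\alpha)$.
\end{proof}

\begin{proposition}
  \label{pro:completions}
  Let $D$ be a dagger algebra that is fine mod~$\pi$. The canonical map $\qc C_l(D,\jens D)\to\diss\comb{C_l(D,\jens D)}$ is an isomorphism.
\end{proposition}

\begin{proof}
  By Lemmas \ref{lem:X} and~\ref{lem:forms}, the submodules $\pi^{-c}S(M,\alpha)$ are cofinal in the even part, and the submodules $\pi^{-c}(V\oplus S(M,\alpha))\otimes M$ are cofinal in the odd part. We may take $M$ to be $\pi$-adically complete. We order the triples $(c,M,\alpha)$ componentwise and check the hypothesis of Lemma~\ref{lem:completion}.

  Each of these submodules is a direct sum of rescaled tensor powers of~$M$, and the inclusions respect the summands. The completion of a direct sum embeds into the product of the completions. So it suffices that $\coma{M^{\otimes k}}\to\coma{M'^{\otimes k}}$ is injective for complete $M\subseteq M'$. Replace one factor at a time. By~\eqref{eq:basis}, each step is an inclusion $\Cont_0(B,M)\to\Cont_0(B,M')$.
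\end{proof}

We can now prove the main theorem of Meyer and Mukherjee \cite[Theorem~5.9]{MM}.

\begin{theorem}
  \label{the:main}
  Let $A$ be an $\resf$-algebra and let $D=(D_n)_{n\in\N}$ be a projective system of dagger algebras that are fine mod~$\pi$. Let $\varrho_n\colon D_n\to A$ be compatible surjective homomorphisms such that $(\ker\varrho_n)_{n\in\N}$ is analytically nilpotent, or just nilpotent mod~$\pi$. Then there is a canonical quasi-isomorphism
  \[
    \HAC(A)\simeq\diss\HAC(D),
  \]
  which induces an isomorphism $\HA_*(A)\cong\HA_*(D)$.
\end{theorem}

\begin{proof}
  The maps $\varrho_n$ are bounded because they factor through the fine quotients $D_n/\pi D_n$. So $D$ is a projective system of liftings. Corollary~\ref{cor:pro} and Propositions \ref{pro:ideals} and~\ref{pro:completions} give
  \[
    \HAC(A)\xrightarrow{\ \simeq\ }\HAC(A,V[A]\oplus D)
    \xleftarrow{\ \simeq\ }\HAC(A,D)\cong\diss\HAC(D),
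  \]
  and no choices are involved. The inductive limit of an exact complex in $\IndBan$ is an exact complex of vector spaces. Hence, after taking inductive limits, each map above induces an isomorphism between the projective systems of homology groups. By the Milnor $\varprojlim^1$ sequence, it induces an isomorphism on the homology of the homotopy projective limits.
\end{proof}

\begin{corollary}
  If $D$ is a dagger algebra that is fine mod~$\pi$, then $\HAC(D/\pi D)\simeq\diss\HAC(D)$ and $\HA_*(D/\pi D)\cong\HA_*(D)$.
\end{corollary}

\begin{proof}
  The constant system $\pi D$ is nilpotent mod~$\pi$, as $(\pi D)^2\subseteq\pi\cdot\pi D$.
\end{proof}

\section{Independence of the lifting}
\label{sec:independence}

It remains to prove Theorem~\ref{the:levelwise}. We fix~$l$ and write $C$ for~$C_l$. A partial lifting is called \emph{bounded} if all its subsets are bounded. Any bounded submodule of a partial lifting is a bounded partial lifting.

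\begin{proposition}
  \label{pro:contraction}
  Let $M=L\oplus K$ be a bounded partial lifting with $\varrho(K)=0$. Then $C(L)\to C(M)$ is a chain homotopy equivalence of complexes of bornological vector spaces.
\end{proposition}

\begin{proof}
  Form $U$ and~$R$ for~$M$, and describe $C(M)$ by Lemma~\ref{lem:X}. Give $L$ weight~$0$ and $K$ weight~$1$. This grades $\tens M$, $R$ and~$C(M)$. The ideal $I_M$ contains all elements of positive weight. So it is graded, and hence so is~$U$.

  Let $(\gamma_k)_{k\ge0}$ be a sequence in~$F$ such that $v(\gamma_k)+\varepsilon k$ is bounded below for each $\varepsilon>0$. We claim that the operator~$\gamma$ that multiplies by~$\gamma_k$ in weight~$k$ is bounded on~$R$. The graded submodules $N=U\cap\pi^{-a}\tens^{\le a}M$ for $a\ge1$ are cofinal among the bounded subsets of~$U$. Given~$a$, choose $c\in\N$ with $v(\gamma_k)\ge-c-k/2a$ for all~$k$. The module $N^i$ is graded with weights at most~$ai$, so $\gamma(N^i)\subseteq\pi^{-c-\floor{i/2}}N^i$. Now~\eqref{eq:growth} gives
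  \[
    \gamma(N^\diamond)\subseteq\pi^{-c-1}\sum_{i\ge1}\pi^{\floor{i/2}}N^i\subseteq\pi^{-c-1}(N+N^2)^\diamond,
  \]
  which proves the claim. Applying it also to $(\gamma_{k+1})$ shows that $\gamma$ is bounded on the odd part $(R^+\otimes L)\oplus(R^+\otimes K)$.

  In particular, the operator~$E$ that multiplies by~$k$ in weight~$k$ is bounded on $C(M)$. So is the operator~$G$ that multiplies by $1/k$ in weight $k>0$ and vanishes in weight~$0$. Here we use that $F$ has characteristic zero, so that $v(k)=O(\log k)$.

  Define bounded, weight-preserving maps
  \begin{alignat*}{2}
    h_0&\colon R\to R^+\otimes M,&\qquad h_0&\defeq\natural\circ(E\otimes\id\otimes\id)\circ\nabla,\\
    h_1&\colon R^+\otimes M\to R,&\qquad h_1(x\otimes w)&\defeq x\,E(w),
  \end{alignat*}
  where $E(1)=0$. We show that $\partial h+h\partial=E$. This identity is purely algebraic, so we may identify $R^+\otimes M$ with~$R$ by $x\otimes w\mapsto xw$. Let $w=w_1\dotsm w_n$ be a word whose letters~$w_j$ are homogeneous of weight $e_j\in\{0,1\}$. For $0\le j\le n$, put
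  \[
    k_j\defeq e_1+\dots+e_j,\qquad w^{(j)}\defeq w_{j+1}\dotsm w_nw_1\dotsm w_j,
  \]
  so that $k_0=0$ and $w^{(0)}=w^{(n)}=w$. For $1\le j\le n$, the definitions read
  \begin{alignat*}{2}
    \partial_0w&=\sum_{i=1}^nw^{(i)},&\qquad \partial_1w^{(j)}&=w^{(j)}-w^{(j-1)},\\
    h_0w&=\sum_{i=1}^nk_{i-1}w^{(i)},&\qquad h_1w^{(j)}&=e_jw^{(j)}.
  \end{alignat*}
  On the even part, the sum telescopes:
  \[
    (\partial_1h_0+h_1\partial_0)w=\sum_{j=1}^n\bigl(k_jw^{(j)}-k_{j-1}w^{(j-1)}\bigr)=k_nw.
  \]
  On the odd part, we use $h_0w^{(n-1)}=\sum_{j=1}^{n-1}(e_n+k_{j-1})w^{(j)}$ to get
  \[
    (h_0\partial_1+\partial_0h_1)w=h_0w-h_0w^{(n-1)}+e_n\sum_{j=1}^nw^{(j)}=(k_{n-1}+e_n)w=k_nw.
  \]

  Thus $hG$ is a bounded chain homotopy between the identity and the projection onto weight~$0$. Since $\varrho(K)=0$, the projection $M\to L$ is a morphism of partial liftings. It induces a left inverse to $C(L)\to C(M)$, and the composite $C(M)\to C(L)\to C(M)$ is the projection onto weight~$0$.
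\end{proof}

The next lemma provides the decompositions to which the proposition applies.

\begin{lemma}
  \label{lem:split}
  Let $M$ be a bounded partial lifting, and let $x_1,\dots,x_r\in M$ lift a basis of $\varrho(M)$. Then $x_1,\dots,x_r$ are a basis of a submodule~$L$, and $M=L\oplus K$ with $\varrho(K)=0$.
\end{lemma}

\begin{proof}
  Add elements of $\ker\varrho$ to the~$x_i$ to obtain a set~$B$ that lifts a basis of $M/\pi M$. By~\eqref{eq:basis}, $\coma M\cong\Cont_0(B,V)$. The coordinates at $x_1,\dots,x_r$ give a linear map $f\colon M\to V^r$ that sends the $x_i$ to the standard basis. So $L\cong V^r$ and $M=L\oplus\ker f$. Modulo $\pi M$, an element of $\ker f$ is a combination of the added elements. Hence $\varrho$ annihilates it.
\end{proof}

Finally, $C(W)$ is exhausted by the complexes of bounded submodules (compare \cite[Proposition~6.3]{MM}).

\begin{lemma}
  \label{lem:union}
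  Let $W$ be a partial lifting that is fine mod~$\pi$. The maps $C(M)\to C(W)$ for bounded submodules $M\subseteq W$ are injective. Each bounded subset of $C(W)$ is a bounded subset of $C(M)$ for all sufficiently large~$M$.
\end{lemma}

\begin{proof}
  Injectivity follows from Lemma~\ref{lem:X} and flatness. By the same lemma, it suffices for the second claim to show that a bounded submodule $N\subseteq\tub{\tens W}{I_W^l}$ is a bounded subset of $\tub{\tens M}{I_M^l}$ for large~$M$. Lemma~\ref{lem:finite} reduces this to a single element of the tube algebra. Such an element is built from finitely many elements of $\tens W$ and of~$I_W$. For large~$M$, these belong to $\tens M$ and to $I_M=I_W\cap\tens M$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:levelwise}}]
  Let $Z$ be the mapping cone of $C(W')\to C(W)$, and let $S\subseteq Z$ be bounded. By Lemma~\ref{lem:union}, there are bounded submodules $M'\subseteq W'$ and $M\subseteq W$ with $g(M')\subseteq M$ such that $S$ is a bounded subset of the mapping cone of $C(M')\to C(M)$, and this cone is a subcomplex of~$Z$.

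  The image $\varrho(M)\subseteq A$ has finite dimension. Since $W'$ maps onto~$A$, we may lift a basis of it to $x_1,\dots,x_r\in W'$. Enlarge $M'$ by the~$x_i$ and $M$ by the~$g(x_i)$. This does not change $\varrho(M)$, and now $M'$ and~$M$ have the same image in~$A$. Let $L\subseteq M'$ be spanned by the~$x_i$. By Lemma~\ref{lem:split}, both $L\to M'$ and $L\to M$ are inclusions of direct summands with a complement that maps to zero in~$A$. By Proposition~\ref{pro:contraction}, the first map and the composite in
  \[
    C(L)\longrightarrow C(M')\longrightarrow C(M)
  \]
  are chain homotopy equivalences. Hence so is the second map, and its mapping cone has a bounded contracting homotopy.

  By Lemma~\ref{lem:exact}, $\qc Z$ is exact. Since $\qc$ is additive, $\qc Z$ is the mapping cone of $\qc C(W')\to\qc C(W)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Mathematics, vol.~100, Springer, 1969.

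\bibitem{CCMT}
G.~Corti\~nas, J.~Cuntz, R.~Meyer and G.~Tamme, \emph{Nonarchimedean bornologies, cyclic homology and rigid cohomology}, Doc. Math. \textbf{23} (2018), 1197--1245.

\bibitem{CMM}
G.~Corti\~nas, R.~Meyer and D.~Mukherjee, \emph{Nonarchimedean analytic cyclic homology}, Doc. Math. \textbf{25} (2020), 1353--1419.

\bibitem{CQ1}
J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{CQ2}
J.~Cuntz and D.~Quillen, \emph{Cyclic homology and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 373--442.

\bibitem{Goodwillie}
T.~G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

\bibitem{Meyer}
R.~Meyer, \emph{Local and analytic cyclic homology}, EMS Tracts in Mathematics, vol.~3, European Mathematical Society, 2007.

\bibitem{MMtf}
R.~Meyer and D.~Mukherjee, \emph{Dagger completions and bornological torsion-freeness}, Q. J. Math. \textbf{70} (2019), 1135--1156.

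\bibitem{MM}
R.~Meyer and D.~Mukherjee, \emph{Analytic cyclic homology in positive characteristic}, Ann. K-Theory \textbf{8} (2023), no.~3; arXiv:2109.01470. Statement numbers refer to the arXiv version.

\bibitem{MMloc}
R.~Meyer and D.~Mukherjee, \emph{Local cyclic homology for nonarchimedean Banach algebras}, arXiv:2204.00508.

\bibitem{Puschnigg}
M.~Puschnigg, \emph{Diffeotopy functors of ind-algebras and local cyclic cohomology}, Doc. Math. \textbf{8} (2003), 143--245.

\end{thebibliography}

\end{document}
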